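\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand*{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Ideal anyons from time-reversal-invariant Fr\"ohlich impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any number of identical, mutually non-interacting impurities can be turned into ideal anyons by a linear coupling to dispersionless phonons, without a magnetic field, an imposed rotation, or internal states. The Hamiltonian has the Fr\"ohlich form and is invariant under rotations and time reversal. At large total angular momentum, most of which is carried by a single phonon, its lowest states reproduce the energies and wave functions of anyons to any prescribed accuracy. Every finite-dimensional irreducible unitary representation of the braid group can be obtained, Abelian or not. To the same accuracy, the emerging flux is independent of the positions of the impurities and constant over an arbitrarily wide range of couplings. No variational or adiabatic approximation is made, but the phonon mode functions have to be tailored.
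\end{abstract}

\maketitle

In three dimensions a single sign decides the statistics of identical particles, because a double exchange can be deformed into no motion at all. In a plane this argument fails~\cite{LM,GMS,Wu}. The exchanges of $N$ particles form the braid group $B_N$. The wave function lives on the universal cover of the space $X$ of $N$ distinct unordered points, where it obeys
\begin{equation}
\label{braid}
\psi(bx)=\rho(b)\,\psi(x)\,,\qquad b\in B_N\,.
\end{equation}
Here $\rho$ is a unitary representation, which we take to be irreducible and finite-dimensional. If every elementary exchange is represented by $e^{i\pi\alpha}$, the particles are Wilczek's flux-carrying anyons~\cite{Wilczek}. Representations of higher dimension describe non-Abelian anyons, such as those of the Ising and Fibonacci models~\cite{Nayak,LQ}.

The statistics leaves its mark on the angular momentum. Let $R_\vartheta$ be the rigid rotation through the angle $\vartheta$. The full turn $R_{2\pi}$ is a braid that commutes with all others, so it is represented by a phase $e^{2\pi i\sigma}$. Accordingly, the angular momentum $\hat L_\rho=-i\partial_\vartheta$ takes its values in $\sigma+\mathbb Z$, with $\sigma=\alpha N(N-1)/2$ in the Abelian case. Ordinary particles can imitate this if their environment supplies the missing fraction, and does so wherever the particles happen to be.

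The best-known such environment is a fractional quantum Hall liquid~\cite{ASW,LR}. Yakaboylu and Lemeshko~\cite{YL} proposed that a phonon bath could suffice. They considered two impurities with a time-reversal-invariant Fr\"ohlich coupling~\cite{Frohlich} at a frozen distance, and identified the flux as $\Phi/2\pi=\langle\hat\Lambda_z\rangle$, the mean angular momentum of the bath. In a one-phonon variational state with nonzero total angular momentum, this flux levels off beyond a critical coupling. Later work went further by changing the model. In Ref.~\cite{YGLRLS}, $N$ anyons with an additional scalar potential emerge adiabatically from a phonon mode coupled to an $N$-body phase factor. For one-body couplings, Refs.~\cite{YGLRLS,Brooks} treat two heavy impurities in a rotating system subject to a magnetic field, and Ref.~\cite{Brooks} leaves the non-Abelian case open. On the rigorous side, Ref.~\cite{LLR} establishes the transmutation of bosons into fermions for trial states in a filled Landau level.

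In this paper, we prove that the ingredients of the original proposal are enough, provided that the shapes of the phonon modes can be chosen. These ingredients are non-interacting impurities, a linear coupling to their density, and a conserved angular momentum. We obtain the full ideal-anyon Hamiltonian, including the radial motion and the collisions, for every $N$ and every $\rho$, together with a plateau of the flux. The proof shows more, namely that such Fr\"ohlich models approximate every rotation-invariant Schr\"odinger operator with a bounded matrix-valued $N$-body potential. Its strategy is borrowed from Hamiltonian simulation, where perturbative gadgets generate many-body terms~\cite{KKR,CMP} and a symmetry sector of a real Hamiltonian hosts a complex one~\cite{JGL}. Here both tasks must be accomplished in the continuum, with a harmonic bath and without any interaction between the impurities.

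Let us consider $N\ge2$ spinless bosons or fermions in the unit disk with a hard wall. We write $\vec x_j=(r_j,\varphi_j)$, $z_j=r_je^{i\varphi_j}$ and $x=(\vec x_1,\dots,\vec x_N)$. In units $\hbar=2m=1$ the kinetic energy is $\hat T=-\sum_j\nabla_j^2$, and the Hamiltonian reads
\begin{align}
\label{model}
\hat H={}&\hat T+\omega\,\hat n\\
\nonumber &+\lambda\sum_{j,\nu}\left[Y_\nu(r_j)\,e^{i\mu_\nu\varphi_j}\left(\hat a_\nu+\hat c_\nu^\dagger\right)+\text{H.c.}\right].
\end{align}
The finitely many phonon modes $\hat a_\nu$ and $\hat c_\nu$ share the frequency $\omega$ and carry the integer angular momenta $\mu_\nu$ and $-\mu_\nu$. Their total number operator is $\hat n$, and $\lambda$ is the coupling constant. This is the Fr\"ohlich Hamiltonian in a polar basis, with the Bessel functions of an infinite medium replaced by general smooth profiles $Y_\nu$. It commutes with $\hat J_z=\hat L_z+\hat\Lambda_z$, where $\hat L_z=-i\sum_j\partial_{\varphi_j}$ and $\hat\Lambda_z=\sum_\nu\mu_\nu(\hat a_\nu^\dagger\hat a_\nu-\hat c_\nu^\dagger\hat c_\nu)$. It also commutes with time reversal, which is complex conjugation combined with $\hat a_\nu\leftrightarrow\hat c_\nu$.

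At first sight such a model cannot braid anything. Static impurities displace the phonon vacuum by an amplitude of the form $\sum_jD(\vec x_j)$. If the first impurity traverses a loop, the others contribute to the Berry phase only through $\operatorname{Im}\braket{D(\vec x_l)}{\oint dD(\vec x_1)}=0$. We will avoid this obstruction by using the recoil of the impurities and a real phonon, which the conservation of $\hat J_z$ keeps from being absorbed. To this end, for a large integer $K$, let $\hat\Pi$ project onto $|\hat J_z-K|\le K/2$, and define
\begin{equation}
\hat G=\hat\Pi\,e^{-(\hat H-E_0)}\,,
\end{equation}
where $E_0$ is an energy offset. We compare $\hat G$ with $e^{-\hat H_\rho}$. The ideal-anyon Hamiltonian $\hat H_\rho$ is the Friedrichs extension of $\hat T$ from the smooth functions obeying Eq.~(\ref{braid}) that vanish near the wall and near collisions; see Ref.~\cite{LQ} for such models.

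Our result is the following. \emph{Fix $N$, $\rho$, $\lambda_{\max}>1$ and $\varepsilon>0$. There exist parameters $K$, $\omega$, $\mu_\nu$, $Y_\nu$, a function $E_0(\lambda)$, and a $\lambda$-independent isometry $(\hat I\psi)(x)=\chi(x)\psi(x)$ from the anyonic wave functions into the one-phonon states, with $\hat J_z\hat I=\hat I(\hat L_\rho-\sigma+K)$, such that}
\begin{gather}
\label{main1}
\big\|\hat G-\hat I\,e^{-\hat H_\rho}\hat I^\dagger\big\|\le\varepsilon\,,\\
\label{main2}
\big\|\hat G\,f\,(\hat\Lambda_z-K+\sigma)\,\hat G\big\|\le\varepsilon
\end{gather}
\emph{for all $1\le\lambda\le\lambda_{\max}$ and all symmetric functions $f(x)$ with $|f|\le1$.}

We will reduce the Hamiltonian~(\ref{model}) to impurities coupled to a finite-level system, generate arbitrary $N$-body potentials from that coupling, and then select a potential that produces the statistics $\rho$. Throughout, $s=\lambda^2$, and $C$ denotes constants independent of the parameter whose limit is being taken.

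All the limits are controlled by one standard criterion, a compact version of Mosco convergence~\cite{Mosco,KS}. Let $q_n$ and $q$ be closed quadratic forms with a common lower bound $-C$, set to $+\infty$ outside their domains, which need not be dense. Functions of the associated operators $\hat H_n$ and $\hat H_\infty$ are set to zero on the orthogonal complement of the domain, and $\hat H_\infty$ is assumed to have a compact resolvent. Suppose that the following holds along every subsequence:

(a) Any sequence $\Psi_n$ with bounded norm and bounded $q_n(\Psi_n)$ has a subsequence that converges in norm to some $\Psi$, and along it $q(\Psi)\le\liminf q_n(\Psi_n)$.

(b) Any $\Psi$ in a form core of $q$ is the limit of a sequence $\Psi_n$ with $q_n(\Psi_n)\to q(\Psi)$.

Then $e^{-\hat H_n}\to e^{-\hat H_\infty}$ in norm. Indeed, let $\phi_n\to\phi$ weakly. The vector $(\hat H_n+C+1)^{-1}\phi_n$ minimizes $q_n(\Psi)+(C+1)\|\Psi\|^2-2\operatorname{Re}\braket{\phi_n}{\Psi}$, and has bounded norm and energy. By (a) and (b) it converges in norm to the minimizer $(\hat H_\infty+C+1)^{-1}\phi$ of the limiting functional. Since $\phi_n$ was an arbitrary weakly convergent sequence and the limiting resolvent is compact, the resolvents converge in norm, and so do the exponentials. When the forms depend on $s$, our verifications of (a) and (b) apply along any sequence $s_n\to s$. As the limits are continuous in $s$, the convergence is then uniform on $[1,\lambda_{\max}^2]$.

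By a $d$-level bath we mean the space $\mathbb C^d$ with a basis $\ket\nu$ and an angular momentum $\Lambda=\operatorname{diag}(m_1,\dots,m_d)$, $m_\nu\in\mathbb Z$. A potential is a bounded Hermitian $d\times d$ matrix $V(x,s)$ that is symmetric in the positions, continuous in $s$ uniformly in $x$, and covariant:
\begin{equation}
\label{cov}
V(R_\vartheta x,s)=e^{-i\vartheta\Lambda}\,V(x,s)\,e^{i\vartheta\Lambda}\,.
\end{equation}
For a matrix between two baths, covariance means the same rule with the respective $\Lambda$ on each side. Put $\hat G_V=e^{-(\hat T+V)}$ and identify $\ket\nu$ with $\hat a_\nu^\dagger\ket0$. We call $V$ \emph{realizable} if, for every $\varepsilon>0$, there are an offset $E_0(\lambda)$ and a Hamiltonian~(\ref{model}), with $\mu_\nu=K+m_\nu$ for $\nu\le d$, such that
\begin{gather}
\nonumber \|\hat G-\hat G_V\|\le\varepsilon\,,\\
\label{real}
\|\hat Gf(\hat\Lambda_z-K)\hat G-\hat G_Vf\Lambda\hat G_V\|\le\varepsilon
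\end{gather}
for all $\lambda$ and $f$ as above. Adding a continuous scalar function of $s$ preserves this property. Because $\Lambda$ is bounded, $V$ is also realizable if $\hat G_{V_n}\to\hat G_V$ in norm, uniformly in $s$, for realizable $V_n$ on one fixed bath containing the given one. By the criterion and Rellich's theorem, this covers uniformly bounded $V_n$ that converge weakly in $x$ along every sequence $s_n\to s$. In particular, it covers uniform convergence and bounded convergence almost everywhere.

First, we show that a single phonon acts as a finite-level bath. Take smooth functions $y_\nu(r)$ with compact support in $0<r<1$, form the row vector $g(\vec x)$ with the entries $y_\nu(r)e^{im_\nu\varphi}$, and choose
\begin{equation}
\mu_\nu=K+m_\nu\,,\quad \omega=K^{3/2}\,,\quad Y_\nu=i\mu_\nu y_\nu/r\,.
\end{equation}
The interaction of impurity $j$ is then the divergence $\nabla_j\cdot(\vec e_j\hat\beta_j)$, where $\vec e_j$ is its azimuthal unit vector and
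\begin{equation}
\hat\beta_j=\lambda\sum_\nu y_\nu(r_j)e^{i\mu_\nu\varphi_j}(\hat a_\nu+\hat c_\nu^\dagger)+\text{H.c.}
\end{equation}
Completing the square in the spirit of Lieb and Yamazaki~\cite{LY}, we write the form of $\hat H-\omega$ on the range of $\hat\Pi$ as
\begin{align}
\nonumber q_K(\Psi)={}&\sum_j\left(\|(\nabla_j-\vec e_j\hat\beta_j)\Psi\|^2-\|\hat\beta_j\Psi\|^2\right)\\
\label{square}&+\omega\bra\Psi\hat n-1\ket\Psi\,.
\end{align}
Let $\hat P$ project onto the states with exactly one phonon, which is of type $a$. We claim that the limit $K\to\infty$ is $\hat T+V$ on the range of $\hat P$, with
\begin{equation}
\label{rankone}
V=-2s\sum_j\left[g^\dagger(\vec x_j)g(\vec x_j)+|g(\vec x_j)|^2\right].
\end{equation}

Since $\hat\beta_j^2\le C(\hat n+1)$, Eq.~(\ref{square}) gives $q_K\ge\hat T/2+\omega(\hat n-1)-C(\hat n+1)$. In the range of $\hat\Pi$, a state with no phonon or with a single $c$ phonon has $|L_z|\ge K/2$. For such states $\hat T\ge\hat L_z^2/N\ge K^2/(4N)$, which is much larger than $\omega$. For two or more phonons we use $\hat n-1\ge(\hat n+1)/3$. As $\hat T$ and $\hat J_z$ conserve all occupation numbers, it follows for large $K$ that
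\begin{equation}
\label{coercive}
q_K+C\ge\frac{\hat T}{4}+\frac{\omega}{4}(\hat n+1)(1-\hat P)\,.
\end{equation}

A sequence $\Psi_K$ of bounded norm and energy therefore has a subsequence with a limit $\Psi=\hat P\Psi$, such that $(\hat n+1)^{1/2}(\Psi_K-\Psi)\to0$ in norm and $\nabla\Psi_K\to\nabla\Psi$ weakly. Hence $\hat\beta_j(\Psi_K-\Psi)\to0$ in norm, while $\hat\beta_j\Psi\to0$ weakly because of the factors $e^{\pm iK\varphi_j}$. The lower limit of the first squares in Eq.~(\ref{square}) is thus at least $\|\nabla\Psi\|^2$. The commutation relations give $\hat P\hat\beta_j^2\hat P=2s(g^\dagger g+|g|^2)$, evaluated at $\vec x_j$, so the second squares converge to the expectation value of Eq.~(\ref{rankone}). In the last term only the phonon vacuum contributes negatively, and its weight is at most $4N\|\nabla\Psi_K\|^2/K^2$. Since $\omega/K^2\to0$, this proves (a).

For (b), take $\Psi=\hat P\Psi$ in the form domain with finitely many values of $L_z$, and set $\Psi_K=\Psi+\sum_j\hat\gamma_j\Psi$, where
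\begin{equation}
\hat\gamma_j=\lambda r_j\sum_\nu\frac{y_\nu(r_j)}{i\mu_\nu}e^{i\mu_\nu\varphi_j}(\hat a_\nu+\hat c_\nu^\dagger)+\text{H.c.}
\end{equation}
This operator commutes with $\hat J_z$, so $\Psi_K$ lies in the range of $\hat\Pi$ for large $K$. On one-phonon states, $\hat\gamma_j=O(1/K)$ and $\nabla_j\hat\gamma_j=\vec e_j\hat\beta_j+O(1/K)$. Consequently, $(\nabla_j-\vec e_j\hat\beta_j)\Psi_K\to\nabla_j\Psi$ in norm, and the last term of Eq.~(\ref{square}) is $O(\omega/K^2)$. This proves (b), and with it the first bound in Eq.~(\ref{real}). For the second bound, note that $\hat\Lambda_z-K$ commutes with $\hat P$ and $f$, equals $\Lambda$ on the range of $\hat P$, and is bounded by $2K(\hat n+1)$. By Eq.~(\ref{coercive}), its part outside that range contributes $O(K/\omega)\to0$. Thus, the potential~(\ref{rankone}) is realizable.

The same then holds for $s\sum_jv(\vec x_j)$ with any bounded, covariant and Hermitian $v(\vec x)=e^{-i\varphi\Lambda}v(r)e^{i\varphi\Lambda}$. To see this, put $A=[C-v(r)]/2$ and $S=A-(\tr A)/(d+1)$. For large $C$ the matrix $S(r)$ is positive, and $v(r)=C-2(S+\tr S)$. Let $y^{(1)},\dots,y^{(d)}$ be the rows of $S^{1/2}$, and take $y=\sum_le^{inlr}y^{(l)}$. By the Riemann--Lebesgue lemma, $y^\dagger y\to S$ and $|y|^2\to\tr S$ weakly as $n\to\infty$. Each such $y$ is in turn a bounded almost-everywhere limit of smooth profiles with compact support. Hence every one-body potential proportional to $s$ is realizable.

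Next, we let the recoil generate many-body forces. A potential of amplitude $\kappa$ and wave number $\kappa$ is known to leave a finite attraction as $\kappa\to\infty$~\cite{BLP,DVW}. We arrange for its energy denominator to depend on all the impurities. Add auxiliary levels to the bath. Let $g(\vec x)$ now be a smooth covariant matrix from the original to the auxiliary levels that vanishes near $r=0$, and write $g_j=g(\vec x_j)$. Let $\Gamma(x)$ be a smooth covariant sum of one-body terms on the auxiliary levels, bounded below by a positive constant. The potential
\begin{equation}
\label{gadget}
s\begin{pmatrix}0&\kappa\sum_je^{-i\kappa r_j}g_j^\dagger\\[2pt] \kappa\sum_je^{i\kappa r_j}g_j&\kappa^2\,\Gamma(x)\end{pmatrix}
\end{equation}
is of the one-body type, and so it is realizable. We claim that for $\kappa\to\infty$ the auxiliary levels drop out and leave
\begin{equation}
\label{resolv}
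V=-s^2\sum_jg_j^\dagger\,[1+s\Gamma(x)]^{-1}g_j\,.
\end{equation}

To verify this, absorb $s$ into $g$ and $\Gamma$, and denote by $\Psi_0$ and $\Psi_1$ the components on the original and the auxiliary levels. The quadratic form is
\begin{equation}
q_\kappa=\|\nabla\Psi_0\|^2+Q(\Psi_1)+2\kappa\operatorname{Re}\braket{F}{\Psi_1}\,,
\end{equation}
with $F=\sum_je^{i\kappa r_j}g_j\Psi_0$ and $Q(\zeta)=\|\nabla\zeta\|^2+\kappa^2\bra\zeta\Gamma\ket\zeta$. An approximate minimizer over $\Psi_1$ is
\begin{equation}
\xi=-\frac1\kappa\sum_je^{i\kappa r_j}h_j\,,\qquad h_j=(1+\Gamma)^{-1}g_j\Psi_0\,.
\end{equation}
It satisfies $Q(\xi)\le C\|\Psi_0\|_1^2$, where $\|\cdot\|_1$ is the $H^1$ norm. In $\braket{\nabla\xi}{\nabla\zeta}$, we integrate by parts the term in which the gradient acts on $e^{i\kappa r_j}$. Its leading part is $-\kappa\sum_j\braket{e^{i\kappa r_j}h_j}{\zeta}$, which combines with $\kappa^2\bra\xi\Gamma\ket\zeta$ into $-\kappa\braket F\zeta$. The remainder $\mathcal E(\zeta)=Q(\xi,\zeta)+\kappa\braket F\zeta$ therefore obeys
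\begin{align}
\nonumber|\mathcal E(\zeta)|&\le C\|\Psi_0\|_1\left(\|\zeta\|+\kappa^{-1}\|\nabla\zeta\|\right)\\
&\le C\kappa^{-1}\|\Psi_0\|_1\,Q(\zeta)^{1/2}\,.
\end{align}
Substituting $\Psi_1=\xi+\zeta$, we obtain
\begin{equation*}
q_\kappa=\|\nabla\Psi_0\|^2+Q(\zeta)+\operatorname{Re}\left[\kappa\braket F\xi+\mathcal E(\xi)+2\mathcal E(\zeta)\right].
\end{equation*}
Now $\kappa\braket F\xi$ is a double sum over impurities. Its diagonal terms give $\bra{\Psi_0}V\ket{\Psi_0}$. The others contain $e^{i\kappa(r_l-r_j)}$ with $l\ne j$, and one integration by parts in $r_j$ bounds them by $C\|\Psi_0\|_1^2/\kappa$. As a result,
\begin{equation*}
\big|q_\kappa-\bra{\Psi_0}\hat T+V\ket{\Psi_0}-Q(\zeta)\big|\le\frac C\kappa\left[\|\Psi_0\|_1^2+Q(\zeta)\right].
\end{equation*}
This gives a uniform lower bound. At bounded energy it also bounds $\|\Psi_0\|_1$ and $Q(\zeta)$, so that $\|\Psi_1\|=O(1/\kappa)$ and (a) follows. The choice $\zeta=0$ gives (b). Thus, the potential~(\ref{resolv}) is realizable. By bounded almost-everywhere approximation, this remains true for every bounded covariant $g$.

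Although the potentials~(\ref{resolv}) are all attractive, they generate every other one up to an energy offset. Fix the original bath, and let $\mathcal C$ be the uniform closure of the set of these potentials plus arbitrary continuous scalar functions of $s$. All elements of $\mathcal C$ are realizable. Furthermore, $\mathcal C$ is a convex cone, since rescaling $g$ rescales $V$ and a direct sum of auxiliary levels adds the potentials. Consider the power sums $p=\sum_jz_j^a\bar z_j^{a'}$ with $a,a'\ge0$, to which we assign the charge $a-a'$. The expression
\begin{equation}
\label{term}
w\,p_1\cdots p_k\,\ket\nu\bra{\nu'}+\text{H.c.}\,,\qquad w\in\mathbb C\,,
\end{equation}
is covariant if the charges $\ell_1,\dots,\ell_k$ add up to $m_{\nu'}-m_\nu$. Let $\mathcal W_k$ be the real span of such terms with at most $k$ factors, multiplied by continuous real functions of $s$. Constants are included, as the power sum with $a=a'=0$ equals $N$.

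We prove $\mathcal W_k\subset\mathcal C$ by induction. In doing so we use that, for each $k\ge0$, the functions $s^{k+2}(1+s\tau)^{-k-1}$ with $\tau>0$ span a dense set of continuous functions on $[1,\lambda_{\max}^2]$. This holds because a measure that annihilates them also annihilates their $\tau$ derivatives at $\tau=0$, and hence $s^{k+2}$ times every polynomial. A term with one factor has the form $\sum_jv(\vec x_j)$. Choosing $\Gamma=\tau$ and $g=(C-v)^{1/2}$ in Eq.~(\ref{resolv}) yields this term multiplied by $s^2/(1+s\tau)$, up to a scalar function of $s$. The same applies to $-v$, and so $\mathcal W_1\subset\mathcal C$.

Suppose now that $\mathcal W_k\subset\mathcal C$, and take a term~(\ref{term}) with $k+1$ factors. Write the last one as $p_{k+1}=\sum_ju(\vec x_j)$, where the monomial $u$ satisfies $|u|\le1$. Introduce a chain of auxiliary levels $\ket{[i]}$, $0\le i\le k$, with the angular momenta $m_{\nu'}-\ell_1-\dots-\ell_i$, and the covariant matrices
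\begin{align}
\nonumber B&=\sum_{i=1}^kp_i\,\ket{[i]}\bra{[i-1]}+\text{H.c.}\,,\\
g&=\ket{[0]}\bra{\nu'}+\bar w\,\bar u\,\ket{[k]}\bra\nu\,.
\end{align}
Add a second copy of the chain with the same $B$ and with $g=|w|(1-|u|^2)^{1/2}\ket{[k]}\bra\nu$, shifting its angular momenta so that the last level has the value $m_\nu$. The two ends of a chain are first connected by $B^k$. For $i\le k$, the sum over both copies is therefore
\begin{align}
\nonumber\sum_jg_j^\dagger B^ig_j={}&N(B^i)_{00}\ket{\nu'}\bra{\nu'}+N|w|^2(B^i)_{kk}\ket\nu\bra\nu\\
\label{chain}&+\delta_{ik}\left(w\,p_1\cdots p_{k+1}\ket\nu\bra{\nu'}+\text{H.c.}\right).
\end{align}
The second copy has removed $|u|^2$ from the first line, which consequently lies in $\mathcal W_k$. We insert $\Gamma=\tau+tB$ with small $t>0$ into Eq.~(\ref{resolv}), replace $g$ by $t^{-k/2}g$, and expand in $t$. The outcome is an element of $\mathcal W_k$, plus the desired term multiplied by $(-1)^{k+1}s^{k+2}(1+s\tau)^{-k-1}$, plus a uniform error $O(t)$. The first contribution can be subtracted without leaving $\mathcal C$, because $\mathcal W_k$ is a linear space contained in this cone. We then let $t\to0$. Both signs are available through $w$, and varying $\tau$ gives $\mathcal W_{k+1}\subset\mathcal C$.

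The power sums separate unordered configurations, and their set is closed under complex conjugation. By the Stone--Weierstrass theorem, any continuous potential is a uniform limit of Hermitian matrix polynomials in them and in $s$. Averaging over rotations retains precisely the covariant terms. Thus, \emph{every continuous potential $V(x,s)$ is realizable}. By bounded approximation in $L^1$, so is every bounded measurable potential that does not depend on $s$.

It remains to find a potential that produces the anyons. We embed the anyonic wave functions into a finite-level bath with an almost vanishing Berry connection, following the idea of universal connections~\cite{NR} but keeping track of rotations. We describe the construction for bosonic impurities. For fermionic ones, $\rho$ is multiplied by the sign of the permutation wherever it enters $\chi$, which leaves $\sigma$ unchanged.

Let $X_\delta$ be the compact set of configurations in the closed disk with all distances at least $\delta$. Cover it by finitely many simply connected open subsets of $X$, and choose a lift of each to the universal cover. Choose also smooth real functions $\eta_i$, compactly supported in these sets, with $\sum_i\eta_i^2=1$ near $X_\delta$. Define a column of blocks $\chi^0$, whose $i$th block equals $\eta_i\,\rho(b)^{-1}$ on the image of the $i$th lift under the braid $b$, and zero elsewhere. Then $\chi^0(bx)=\chi^0(x)\rho(b)^{-1}$, so $\chi^0\psi$ is single-valued. Near $X_\delta$ we have
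\begin{equation}
\chi^{0\dagger}\chi^0=1\,,\qquad\chi^{0\dagger}\nabla\chi^0=\sum_i\eta_i\nabla\eta_i=0\,.
\end{equation}
Since $\chi^0(R_{2\pi}x)=e^{-2\pi i\sigma}\chi^0(x)$, there is a Fourier expansion
\begin{equation}
\chi^0(R_\vartheta x)=\sum_{m\in\mathbb Z}e^{-i(m+\sigma)\vartheta}\chi_m(x)\,.
\end{equation}
Parseval's identity gives $\sum_m\chi_m^\dagger\chi_m=1$ and $\sum_m\chi_m^\dagger\nabla\chi_m=0$. By smoothness, these series converge uniformly near $X_\delta$, together with their derivatives. We stack the $\chi_m$ with $|m|\le n$ into one column and multiply it from the right by $(\sum_{|m|\le n}\chi_m^\dagger\chi_m)^{-1/2}$. This defines a smooth isometry $\chi(x)$ into a finite-level bath, on whose $m$th block we set $\Lambda=m$. It satisfies
\begin{align}
\nonumber\chi(bx)&=\chi(x)\rho(b)^{-1}\,,\\
\label{rules}\chi(R_\vartheta x)&=e^{-i\vartheta(\Lambda+\sigma)}\chi(x)\,,
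\end{align}
and $\mathcal A=\chi^\dagger\nabla\chi$ tends to zero uniformly on $X_\delta$ as $n\to\infty$. For Abelian anyons with $0\le\alpha\le2$, two levels even give $\mathcal A=0$. Namely, one can take $\chi=e^{-i\alpha\Theta}(\sqrt{1-\alpha/2},\sqrt{\alpha/2}\,e^{2i\Theta})^{\mathsf T}$ with $\Theta=\sum_{j<l}\arg(z_j-z_l)$, a two-level version of the coherent state of Ref.~\cite{YGLRLS}.

Outside $X_\delta$ we redefine $\chi$ as a measurable isometry into the block $m=0$ that obeys Eq.~(\ref{rules}). It suffices to choose it for configurations whose center of mass lies on the positive real axis, and then to rotate. This defines $\hat I$. Differentiating Eq.~(\ref{rules}) gives $(\hat L_z+\Lambda)\hat I=\hat I(\hat L_\rho-\sigma)$, which is the stated relation for $\hat J_z$. On $X_\delta$ it also gives
\begin{equation}
\label{pointflux}
\big\|\chi^\dagger(\Lambda+\sigma)\chi\big\|=\big\|\chi^\dagger\partial_\vartheta\chi\big\|\le C\sup_{X_\delta}\|\mathcal A\|\,,
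\end{equation}
with $C$ depending only on $N$.

For $\psi$ supported in $X_\delta$, we split $\nabla(\chi\psi)$ along the range of $\chi$ and its complement:
\begin{equation}
\|\nabla(\chi\psi)\|^2=\|(\nabla+\mathcal A)\psi\|^2+\bra\psi W\ket\psi\,,
\end{equation}
where $W=\nabla\chi^\dagger\cdot(1-\chi\chi^\dagger)\nabla\chi$ is bounded. Accordingly, we choose
\begin{equation}
\label{final}
V_U=\begin{cases}U(1-\chi\chi^\dagger)-\chi W\chi^\dagger&\text{on }X_\delta\,,\\ U&\text{elsewhere}\,.\end{cases}
\end{equation}
By Eq.~(\ref{rules}) this is a single-valued covariant potential, and hence it is realizable. As $U\to\infty$, bounded energy forces the limiting states to have the form $\chi\psi$ with $\psi$ supported in $X_\delta$. Rellich's theorem gives (a), and constant sequences give (b). The limiting form is $\|(\nabla+\mathcal A)\psi\|^2$, with no scalar potential left over. Its domain consists of the functions in the form domain of $\hat H_\rho$ that vanish outside $X_\delta$, because $\chi$ is smooth near $X_\delta$ when restricted to its original definition. The limit $n\to\infty$ then removes $\mathcal A$, on the same domain.

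Finally, we let $\delta\to0$. Condition (b) holds with constant sequences on the core that defines $\hat H_\rho$. Condition (a) follows from the closedness of its form and the compactness of its resolvent. To see the latter, note that $|\nabla|\psi||\le|\nabla\psi|$ and the Sobolev inequality prevent states of bounded energy from concentrating at collisions, while Rellich's theorem applies away from them.

Given $\varepsilon$, we now choose $\delta$ small, then $n$ large, then $U$ large, and lastly a Hamiltonian~(\ref{model}) that realizes $V_U$ accurately enough. The triangle inequality gives Eq.~(\ref{main1}), and Eqs.~(\ref{real}) and~(\ref{pointflux}) give Eq.~(\ref{main2}). This completes the proof.

Let us spell out the consequences. The bound~(\ref{main1}) holds in each sector $J_z=M$ with $|M-K|\le K/2$. By the min-max principle, the $k$th level $E_k$ of $\hat H-E_0$ in this sector and the $k$th anyonic level $E_k^\rho$ with $L_\rho=M-K+\sigma$ obey $|e^{-E_k}-e^{-E_k^\rho}|\le\varepsilon$. There are thus no spurious or missing low-lying states. As $\varepsilon\to0$, the resolvents and the spectral projections onto isolated levels converge in norm. Since $\hat I$ acts pointwise in $x$, the position distributions of the impurities become those of the anyons. Furthermore, Eq.~(\ref{main2}) with $f=1$ shows that an eigenstate of energy $E_0+E$ has
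\begin{equation}
\frac{\Phi}{2\pi}=K-\sigma\,,\qquad\langle\hat L_z\rangle=M-K+\sigma\,,
\end{equation}
up to $\varepsilon e^{2E}$. The freedom in $f$ shows that the same flux is found, as $\varepsilon\to0$, after conditioning on any set of impurity positions of non-vanishing probability. The flux is also the same for all $1\le\lambda\le\lambda_{\max}$. These are the two kinds of robustness suggested in Ref.~\cite{YL}.

A critical coupling can be built in as well. Take continuous approximants $V$ and $V'$ of the potentials~(\ref{final}) for the bare statistics and for $\rho$. Form the direct sum of $V+U'\theta(s)$ and $V'+U'[1-\theta(s)]$, where $U'$ is large and the continuous function $\theta$ rises from $0$ to $1$ in an arbitrarily narrow interval. This potential is realizable. Below that interval the impurities keep their statistics, and above it they are anyons with a constant flux. In all cases, time reversal maps the sectors around $K$ onto those around $-K$, which host the conjugate representation $\bar\rho$.

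In conclusion, a time-reversal-invariant Fr\"ohlich Hamiltonian can turn non-interacting impurities into ideal Abelian or non-Abelian anyons. The total angular momentum selects the handedness and stabilizes one phonon, while the recoil of the impurities converts their one-body coupling to this phonon into the required many-body gauge field. The result is an existence theorem. The mode functions depend on $N$, $\rho$ and the desired accuracy, they are not translation invariant, and we have not bounded the number of modes or $K$. In particular, the proof does not decide whether the plateau of Ref.~\cite{YL} survives beyond the variational treatment for plane-wave phonons. Finding small sets of modes that achieve a useful accuracy would be the next step toward a realization in a confined medium.

\end{document}
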